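\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\oh}{\mathrm o}
\newcommand{\Oh}{\mathrm O}
\newcommand{\Fb}{\overline F}
\newcommand{\eps}{\varepsilon}
\newcommand{\RESTART}{\textsc{restart}}
\newcommand{\halmoss}{\hfill$\Diamond$}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Rem}{Remark}[section]

\begin{document}
\title[Inhomogeneous longest gap and restart problems]{Uniform exact asymptotics in inhomogeneous longest gap and restart problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let failures form a renewal process run on a clock with time-varying rate, for example an inhomogeneous Poisson process, and let $D$ be the start of the first failure-free interval of length $\ell$. We give an explicit approximation to $\PP(D>t)$, prefactor included, with an error bound whose constants depend neither on $t$, nor on $\ell$, nor on the rate. The rate need not be smooth, monotone or convergent. For a broad class of trends we deduce the exact tail asymptotics of the total time of a task which restarts after each failure and whose size has an arbitrary unbounded distribution. This problem was left open by Asmussen, Ivanovs and R\o nn-Nielsen. Weibull task sizes exhibit a phase transition. The approximation also applies to runs in non-stationary Bernoulli trials.
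\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}
Let $T_0=0$, let $T_1<T_2<\cdots$ be the failure times of a system, and let
\[D\ =\ D_\ell\ =\ \min\{T_n:\,T_{n+1}-T_n\ge\ell\}\]
mark the beginning of the first failure-free stretch of length $\ell$. Then $D>t-\ell$ precisely when the longest gap in $[0,t]$ is shorter than $\ell$. If a task has a random size $L$, independent of the failures, and must begin again after each failure (the \RESTART{} protocol), then it is finished at time $X=L+D_L$.

For i.i.d.\ times between failures the theory is well developed. The tail of $D$ is given by the Cram\'er--Lundberg approximation, and an unbounded $L$ makes $X$ heavy-tailed; see Asmussen \emph{et al.}~\cite{A5} and Jelenkovi\'c and Tan~\cite{JT}. Failures with a trend were taken up by Asmussen, Ivanovs and R\o nn-Nielsen~\cite{AIR}. For a Poisson process with rate $\mu(t)$ and a fixed $\ell$, they found the logarithmic asymptotics of $\PP(D>t)$ for several classes of rates, with unrelated arguments for $\mu(t)\to0$ and $\mu(t)\to\infty$. They left open the case of an unbounded $L$. Asmussen, Ivanovs and Segers~\cite{AIS} later proved a Gumbel law for the longest gap under power-like rates, which describes the range where $\PP(D>t)$ is of order one.

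The difficulty with an unbounded $L$ is that the sizes $\ell$ responsible for $X>t$ can lie anywhere between these two ranges. Moreover, on the way from $0$ to $t$ a window of length $\ell$ may first hold very many failures and later almost none. What is needed is one estimate which is uniform in all parameters, and our main result provides it. Write $x(s)=\int_s^{s+\ell}\mu(u)\,\dd u$. In the Poisson case the estimate reads
\begin{equation}\label{eq:poisson}
\PP(D>t)\ \approx\ \sqrt{\kappa(x(0))\,\kappa(x(t))}\,
\exp\Bigl\{-\int_0^t\frac{g(x(s))}{x(s)}\,\frac{\mu(s)+\mu(s+\ell)}2\,\dd s\Bigr\},
\end{equation}
where $g=g(y)$ is the root of $g\e^{-g}=y\e^{-y}$ on the other side of $1$ from $y$, and $\kappa(y)=(g-y)\e^{-g}/(y(g-1))$, with $g(1)=1$ and $\kappa(1)=2/\e$. We prove it for a general renewal process run at rate $\mu(t)$, so that the models of \cite{A5} and \cite{AIR} are treated together.

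Section~\ref{S:first} introduces the functions in the approximation and gives a Lundberg type inequality for monotone rates. The main result is Theorem~\ref{Th:main} in Section~\ref{S:main}. Its error accumulates only through the \emph{squares} of the oscillations of $x$ over successive windows, and this order is best possible. In Section~\ref{S:asy} we deduce exact asymptotics, first for fixed $\ell$ and then for $\ell\to\infty$ uniformly in $t$. Section~\ref{S:restart} gives the exact tail of $X$ for every unbounded $L$ when $t\mu'(t)/\mu(t)$ is bounded and $t\mu(t)\to\infty$, and also treats periodic rates. For $\mu(t)=at^{-b}$ and a Weibull $L$ of shape $\beta$ we find a phase transition at $b=1/(1+\beta)$. For $b\ge1$ our result on $X$ is only logarithmic. Bernoulli trials are the subject of Section~\ref{S:discrete}.

Some of the ideas have a history. Exact asymptotics for inhomogeneous renewal equations and Markov chains were obtained by Kartashov~\cite{Kar} and by Denisov, Korshunov and Wachtel~\cite{DKW}, the latter integrating a local Cram\'er root along the path. There the kernel approaches a fixed limit, whereas ours need not converge and may degenerate. For runs of fixed length in one special Bernoulli sequence, a local-root formula is due to Holroyd, Liggett and Romik~\cite{HLR}, and the exact asymptotics to Kane and Rhoades~\cite{KR}. Square-summable errors go back to Hartman and Wintner~\cite{HW} for differential equations. The flux in our proof is a version of the classical pairing of a delay equation with its adjoint~\cite{HV}.

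\subsubsection*{Preliminaries}
The rate $\mu\ge0$ is locally integrable, and we put $M(\dd s)=\mu(s)\,\dd s$, $M(a,b)=\int_a^b\mu(s)\,\dd s$ and $M(s)=M(0,s)$. The failures are $T_n=\inf\{s:M(s)\ge S_n\}$, where $S_n$ is a random walk with step distribution $F$ on $(0,\infty)$. This is the trend-renewal process of~\cite{LEH}; it is Poisson with rate $\mu$ when $\Fb(y)=1-F(y)=\e^{-y}$. We assume throughout that $F$ has a finite mean $m_\infty$ and a continuous density $f>0$ on $(0,\infty)$ such that
\begin{equation}\label{eq:F}
yf(y)/F(y)\ \text{ is bounded away from $0$ and $\infty$ as }y\downarrow0 .
\end{equation}
All gamma and Weibull distributions qualify. We also assume that $x(s)=M(s,s+\ell)$ is positive on $[0,t]$, since otherwise $\PP(D>t)=0$.

In Sections~\ref{S:first} and~\ref{S:main}, the positive constants $c,C$ and those implied by $\Oh(\cdot)$ depend only on $F$. We write $u\asymp v$ for $cu\le v\le Cu$. The oscillation of a function on a set is its supremum minus its infimum there.

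\section{The local Cram\'er root}\label{S:first}
For $y>0$ let $\gamma(y)>0$ be the number for which
\[f_y(z)\ =\ \e^{\gamma(y)z}f(z),\qquad 0<z\le y,\]
is a probability density, and let $m(y),m_2(y)$ be its first two moments. Define
\[g(y)=y\gamma(y),\qquad \Lambda(y)=g(y)+\int_y^\infty\gamma(z)\,\dd z,\]
\begin{equation}\label{eq:q}
q(y)\ =\ \frac{\Fb(y)}{\gamma(y)}\ =\ \int_0^y\frac{\e^{\gamma(y)z}-1}{\gamma(y)}f(z)\,\dd z\ =\ \iint_{\triangle_y}\e^{\gamma(y)b}f(a+b)\,\dd a\,\dd b,
\end{equation}
where $\triangle_y=\{a,b>0:\,a+b<y\}$.

\begin{Lemma}\label{L:root}
{\rm (i)} We have $q\le m\le(1+g)q$ and
\[\gamma'(y)=-\frac{f_y(y)}{m(y)},\qquad \Lambda'(y)=y\gamma'(y),\qquad
(\log m)'=\Bigl(\frac{m_2}m-y\Bigr)\gamma'\in\bigl[0,|\Lambda'|\bigr].\]
As $y\to\infty$, $g\le\Lambda\to0$, $m\to m_\infty$ and $\gamma\sim\Fb/m_\infty$.\\
{\rm (ii)} On any interval $0<y\le y_0$, with constants depending also on $y_0$,
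\[F(y)\e^{g}\asymp1+g,\qquad m\asymp y,\qquad y|\Lambda'|\asymp1+g\asymp1+\log^+(1/y),\]
and $f_y(z)\asymp(1+g)/y$ for $0\le y-z\le y/(2+2g)$. Hence $1+\Lambda\asymp(1+g)^2$ on $(0,\infty)$.
\end{Lemma}
\begin{proof}
(i) The first claim follows from \eqref{eq:q} and $\e^u-1\le u\e^u\le(1+u)(\e^u-1)$, $u\ge0$. Since $q(y)\ge\int_0^yzf(z)\,\dd z$, we have $\gamma=\Oh(\Fb)$ at infinity. Thus $m_\infty<\infty$ gives the finiteness of $\Lambda$ and the stated limits. The derivatives are found by differentiating $\int_0^yf_y(z)\,\dd z=1$ and $\int_0^yzf_y(z)\,\dd z=m$, and we use $0\le m_2\le ym$.

(ii) By \eqref{eq:F}, $\dd\log F/\dd\log y\asymp1$. Hence $f(z)\asymp F(y)/y$ for $z\in[y/2,y]$, and $1-\log F(y)\asymp1+\log^+(1/y)$. The integral of $f_y$ over $[y/2,y]$ is therefore of order $F(y)\e^g/(1+g)$, and the one over $(0,y/2)$ is at most $F(y)\e^{g/2}$. As they add up to $1$, we get the estimates for $g$ and $f_y$. These give $m\asymp y$ and then $y|\Lambda'|=y^2f_y(y)/m\asymp1+g$. The last claim follows by integration.
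\end{proof}

Let $h_t(s)$ be the probability that no gap of length $\ell$ starts in $[s,t]$ when the process is started afresh at time $s$. Then $\PP(D>t)=h_t(0)$, and conditioning on the next failure gives
\begin{equation}\label{eq:renewal}
h_t(s)=\int_s^{s+\ell}h_t(s')f\bigl(M(s,s')\bigr)M(\dd s')\quad(s\le t),\qquad h_t(s)=1\quad(s>t).
\end{equation}
There are a.s.\ finitely many failures in $[0,t]$. Iteration thus shows that bounded sub- and supersolutions of \eqref{eq:renewal} are lower and upper bounds for $h_t$. This already identifies the exponent
\[I(t)\ =\ I_\ell(t)\ =\ \int_0^t\gamma\bigl(x(s)\bigr)\,\frac{\mu(s)+\mu(s+\ell)}2\,\dd s\]
in the monotone case. Since $x'(s)=\mu(s+\ell)-\mu(s)$, we have
\begin{equation}\label{eq:asym}
I(t)\ =\ \int_0^t\gamma(x(s))\mu(s)\,\dd s+\frac\Theta2\ =\ \int_0^t\gamma(x(s))\mu(s+\ell)\,\dd s-\frac\Theta2,
\end{equation}
where $\Theta=\int_{x(0)}^{x(t)}\gamma(y)\,\dd y$.

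\begin{Prop}\label{P:mono}
If $x$ is monotone on $[0,t]$, in particular if $\mu$ is monotone, then
\[\bigl|\log\PP(D>t)+I(t)\bigr|\ \le\ \Lambda\bigl(x(0)\wedge x(t)\bigr).\]
\end{Prop}
\begin{proof}
On $[0,t+\ell]$ put $\phi_1(u)=\gamma(x(u\wedge t))$ and $\phi_2(u)=\gamma(x((u-\ell)^+))$. One of these functions, $\phi_+$, dominates the other, $\phi_-$, and $\phi_-(u)\le\gamma(x(s))\le\phi_+(u)$ whenever $s\le t$ and $s\le u\le s+\ell$. By the definition of $\gamma$, the function $\exp\{-\int_s^{t+\ell}\phi_+\dd M\}$ is then a subsolution of \eqref{eq:renewal}, and $\exp\{-\int_s^{t}\phi_-\dd M\}$, with an oriented integral, is a supersolution. So $-\log\PP(D>t)-I(t)$ lies between $\Theta/2-g(x(t))$ and $g(x(t))-\Theta/2$ for non-increasing $x$, and between $-\Theta/2$ and $g(x(0))+\Theta/2$ for non-decreasing $x$, by \eqref{eq:asym}.
\end{proof}

\section{A uniform approximation}\label{S:main}
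Our approximation to $\PP(D>t)$ is
\begin{equation}\label{eq:A}
A(t)\ =\ A_\ell(t)\ =\ q(x(t))\,\biggl(\frac{\e^{g(x(t))-g(x(0))}}{m(x(0))\,m(x(t))}\biggr)^{1/2}\e^{-I(t)} .
\end{equation}
For constant $\mu$ it is the Cram\'er--Lundberg approximation of~\cite{A5}. In the Poisson case $q=\e^{-g}$ and $m=(g-1)/(\gamma-1)$, which gives \eqref{eq:poisson}.

\begin{Th}\label{Th:main}
There are constants $c,C>0$, depending only on $F$, such that the following holds for every rate $\mu$ and all $\ell>0$, $t\ge0$. Let $\eps_k$ be the oscillation of $\bigl(1+\Lambda(x(s))\bigr)^4$ on $[k\ell,(k+1)\ell]\cap[0,t]$, where $0\le k\le t/\ell$, and put
\[\eps=\max_k\eps_k,\qquad \tau=\Lambda(x(0))\exp\Bigl\{-\frac c\ell\int_0^t\frac{\dd s}{1+\Lambda(x(s))}\Bigr\}.\]
If $\eps+\tau\le c$, then
\[\Bigl|\log\frac{\PP(D>t)}{A(t)}\Bigr|\ \le\ C\Bigl(\eps+\tau+\sum_k\eps_k^2\Bigr).\]
\end{Th}

The term $\tau$ is a transient, present also for constant rates. Where $x$ is large, $\eps_k$ is small whatever the rate does. Where $x$ is small, $\eps_k$ is the oscillation of $\log x$ up to a logarithmic factor. We have not optimized the power $4$. The order of $\sum\eps_k^2$ cannot be improved, see Remark~\ref{R:sharp}.

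For the proof we cut time into blocks and tilt by a constant root on each block. The tilted solution of the renewal equation is constant only up to an error of first order in the oscillation of $x$, and such errors cannot be summed. We therefore follow a weighted average of the solution, its flux, whose increments can be computed with errors of second order.

\subsection{The flux}
By scaling we take $\ell=1$. For the rest of this section we reverse time, replacing $\mu(s)$ by $\mu(t+1-s)$ on $[0,t+1]$. This replaces $x(s)$ by $x(t-s)$ and leaves $I(t)$ unchanged. We continue the new rate by $\mu(s+1)=\mu(s)$ for $s>t$, so that $x$ is constant on $[t,\infty)$. Let $Z$ be the solution with values in $(0,1]$ of
\begin{equation}\label{eq:Z}
Z(v)=1\quad(0\le v<1),\qquad Z(v)=\int_{v-1}^vZ(s)f\bigl(M(s,v)\bigr)M(\dd s)\quad(v\ge1).
\end{equation}
By \eqref{eq:renewal}, the probability to be estimated is $Z(t+1)$.

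For $v\ge1$ let $\Omega_v=\{(s,s'):\,s<v<s'<s+1\}$. For $r\ge\max_{[v-1,v]}x$ define the tilted solution $R_r(s)=Z(s)\e^{\gamma(r)M(s)}$, its flux $\Phi$ across $v$, and the renormalized flux $W$ by
\begin{align*}
\Phi(v,r)&=\iint_{\Omega_v}R_r(s)f_r\bigl(M(s,s')\bigr)M(\dd s)M(\dd s'),\\
W(v,r)&=\e^{-\gamma(r)M(v)}\Phi(v,r)=\iint_{\Omega_v}Z(s)f\bigl(M(s,s')\bigr)\e^{\gamma(r)M(v,s')}M(\dd s)M(\dd s').
\end{align*}
The distance of $R_r$ from a constant is measured by
\[d(v,r)\ =\ \sup_{v-1\le s<v}\Bigl|\frac{m(r)R_r(s)}{\Phi(v,r)}-1\Bigr|
\ =\ \sup_{v-1\le s<v}\Bigl|\frac{m(r)Z(s)\e^{-\gamma(r)M(s,v)}}{W(v,r)}-1\Bigr|.\]
The first lemma shows that the cost of replacing $x$ by a constant is controlled by $\Lambda$ alone, however large or small $x$ may be.

\begin{Lemma}\label{L:freeze}
Let $J\subset[0,\infty)$ be a compact interval, $x_-=\min_Jx$, $r\ge\max_Jx$ and $w=\Lambda(x_-)-\Lambda(r)$.\\
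{\rm (i)} For $y\in[x_-,r]$ we have $0\le y(\gamma(y)-\gamma(r))\le w$, $\ \e^{-w}\le m(y)/m(r)\le1$ and
\[\e^{-2w}m(r)|\gamma'(y)|\ \le\ f_r(y)\ \le\ m(r)|\gamma'(y)|.\]
In particular, $\int_{x_-}^ryf_r(y)\,\dd y\le m(r)w$.\\
{\rm (ii)} If $J'\subset J$ is an interval of length at most $1$, then $\int_{J'}[\gamma(x(s))-\gamma(r)]\,M(\dd s)\le w$.\\
{\rm (iii)} If $[v-1,v]\subset J$, the image of $M\otimes M$ on $\Omega_v$ under $(s,s')\mapsto(M(s,v),M(v,s'))$ lies between the Lebesgue measures on $\triangle_{x_-}$ and on $\triangle_r$.
\end{Lemma}
\begin{proof}
(i) Use $w=\int_{x_-}^ry|\gamma'(y)|\,\dd y$, Lemma~\ref{L:root}(i) and the identity $f_r(y)=m(y)|\gamma'(y)|\e^{-y(\gamma(y)-\gamma(r))}$.

(ii) We may take $J'$ closed. The set $\{s\in J':x(s)\le y\}$, if non-empty, lies within distance $1$ to the right of its leftmost point, so its $M$-measure is at most $y$. By Fubini's theorem the integral is at most $\int_{x_-}^r|\gamma'(y)|y\,\dd y$.

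(iii) The image of $M\otimes M$ on $(v-1,v)\times(v,v+1)$ is Lebesgue measure on a rectangle containing $\triangle_{x_-}$. A pair in this square with $M(s,s')<x_-\le x(s)$ belongs to $\Omega_v$, and a pair in $\Omega_v$ has $M(s,s')\le x(s)\le r$.
\end{proof}

\subsection{Crossing a block and changing the tilt}

\begin{Lemma}\label{L:block}
There is $K\ge4$, depending only on $F$, with the following property. Let $u\ge1$, $J=[u-1,u+N]$ and $r=\max_Jx$, where $N\ge K(1+\Lambda(r))$ is an integer. Let $w$ be as in Lemma~\ref{L:freeze}, and put $\eta=Nw$ and $d=d(u,r)$. If $(1+d)\eta\le c$, then:\\[1mm]
{\rm (i)} $|m(r)R_r(v)/\Phi(u,r)-1|\le d+4\eta$ for all $v\in J$;\\[1mm]
{\rm (ii)} $\log W(u+N,r)-\log W(u,r)=-\int_u^{u+N}\gamma(x(s))\,M(\dd s)+\Oh\bigl(\eta(d+\eta)\bigr)$;\\[1mm]
{\rm (iii)} $d(u+N,r)\le d/3+C(1+d)\eta$.
\end{Lemma}
\begin{proof}
We drop the argument $r$ from $\gamma,g,m,R,\Phi$ and multiply $R$ by a constant so that $\Phi(u)=m$. Then $|R-1|\le d$ on $[u-1,u)$, and by \eqref{eq:Z}
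\begin{equation}\label{eq:R}
R(v)=\int_{v-1}^vR(s)f_r\bigl(M(s,v)\bigr)M(\dd s),\qquad u\le v\le u+N.
\end{equation}

(i) Let $Y_1,Y_2,\ldots$ be i.i.d.\ with density $f_r$, and let $u\le u'\le v\le u+N$. Define a chain by $v_0=v$ and the following rule. If $Y_{j+1}\ge x(v_j-1)$, the chain is killed. Otherwise it moves to the a.s.\ unique $v_{j+1}\in(v_j-1,v_j)$ with $M(v_{j+1},v_j)=Y_{j+1}$. We stop at the first index $\sigma$ with $v_\sigma<u'$. Iterating \eqref{eq:R} gives
\begin{equation}\label{eq:walk}
R(v)\ =\ \EE\bigl[R(v_\sigma);\ \text{not killed}\bigr].
\end{equation}

Fix $y\in[x_-,r]$. Within each of the $N$ unit intervals of $[u,u+N]$, the points $s$ with $x(s-1)\le y$ are mapped by $M$ into an interval of length $y$, as one sees from the rightmost such point. By Wald's identity, the expected number of visits of the walk $Y_1+\cdots+Y_j$ to an interval of length $y$ is at most $2y/\EE(Y_1\wedge y)$. This is at most $4y/m$, because $\EE(Y_1\wedge y)\ge m(1-w)\ge m/2$ by Lemma~\ref{L:freeze}(i). Hence
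\[\PP(\text{killed})\ \le\ \int_{x_-}^rf_r(y)\,\frac{4Ny}m\,\dd y\ \le\ 4\eta .\]
Taking $u'=u$ in \eqref{eq:walk} proves (i), and also $0\le R\le1+d$ on $J$.

(ii) Put $v=u+N$. The difference $\Phi(v)-\Phi(u)$ is the integral of $R(s)f_r(M(s,s'))$ over the pairs $s<s'<s+1$ with $s\in(u,v)$, minus the integral over those with $s'\in(u,v)$. By \eqref{eq:R} the latter is $\int_u^vR\,\dd M$. Thus
\[\Phi(v)-\Phi(u)\ =\ -\int_u^vR(s)\int_{x(s)}^rf_r(y)\,\dd y\,M(\dd s).\]
By Lemma~\ref{L:freeze}, the inner integral is $m[\gamma(x(s))-\gamma]$ times a factor in $[\e^{-2w},1]$, and $\zeta=\int_u^v[\gamma(x(s))-\gamma]\,M(\dd s)$ lies in $[0,\eta]$. Together with (i) this gives
\[\Phi(v)/m\ =\ 1-\zeta+\Oh\bigl(\eta(d+\eta)\bigr),\qquad \Phi(v)/m\ \ge\ 1-(1+d)\eta\ \ge\ 3/4 .\]
Taking logarithms yields (ii).

(iii) Let $v,v'\in[u+N-1,u+N]$. Start walks with steps $-Y_j$, without killing, from $M(v)$ and $M(v')$. We claim that for a suitable $u'\in[u,u+N-2]$ the laws of their first positions below $M(u')$ are within total variation distance $1/8$. Let $y_*$ be a large constant, to be chosen in terms of $F$.

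Suppose first that $x_-\ge y_*$, and take $u'=u+N-2$. Both starting points are at a distance in $[y_*,2r]$ from $M(u')$. Since $F$ has a density and a finite mean, the overshoot of a walk with steps distributed as $F$ converges in total variation as the level grows \cite[Ch.~VII.1]{APQ}. For large $y_*$ it is thus within $1/32$ of its limit at all these distances. As $f_r\ge f$ on $(0,r]$, a step with density $f$ can be coupled with $Y_j$ so that they differ with probability $\Fb(r)$. The expected number of $F$-steps needed is $\Oh(r)$, so the coupling fails with probability $\Oh(r\Fb(r))$. This is at most $1/32$ for large $y_*$, and the claim follows. We now fix $y_*$.

Suppose next that $x_-<y_*$, and take $u'=u$. By Lemma~\ref{L:root}(ii), $\Lambda(x_-)-\Lambda(2x_-)$ is bounded below, so $r\le2x_-\le2y_*$ when $w$ is small. Both starting points are then at distance at least $(N-1)r/2$ from $M(u')$, and neither walk crosses this level in its first $n=\lfloor(N-1)/2\rfloor$ steps. The starting points differ by at most $r$. It is therefore enough to compare the law of $Y_1+\cdots+Y_n$ with a shift of it by at most $r$. By Lemma~\ref{L:root}(ii), $f_r$ is a mixture in which the uniform density on an interval of length $l=r/(2+2g)$ has a fixed positive weight. A sum of $k$ such uniform variables has a unimodal density bounded by $C/(l\sqrt k)$, so the shift changes its law by at most $Cr/(l\sqrt k)$. Conditioning on which steps are uniform, we get the bound $C(1+g)/\sqrt n$. This is at most $1/8$ for large $K$, since $(1+g)^2\le C(1+\Lambda(r))$. The claim is proved.

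On survival, $R(v_\sigma)-1$ is a function of the first position of the walk below $M(u')$, and by (i) it is bounded by $d+4\eta$. Extend this function by zero outside $M(J)$. Then \eqref{eq:walk}, the bound on the killing probability and the claim give
\[|R(v)-R(v')|\ \le\ \tfrac14(d+4\eta)+8\eta(1+d+4\eta)\ \le\ d/4+C(1+d)\eta .\]
Finally, $\iint_{\triangle_y}f_r(a+b)\,\dd a\,\dd b=\int_0^yzf_r(z)\,\dd z$. By Lemma~\ref{L:freeze}(i) and (iii), $\Phi(u+N)/m$ is therefore the integral of $R$ against a measure on $(u+N-1,u+N)$ with mass in $[1-w,1]$. So $|R(v)-\Phi(u+N)/m|\le d/4+C(1+d)\eta$, and it remains to divide by $\Phi(u+N)/m\ge3/4$.
\end{proof}

The square root in \eqref{eq:A} comes from the changes of tilt between blocks. Put $H=(\log m+\Lambda)/2$. By Lemma~\ref{L:root}(i), $H'=\gamma'm_2/(2m)$ and $|H'|\le|\Lambda'|$.

\begin{Lemma}\label{L:change}
Let $v\ge1$, $r,r'\ge\max_{[v-1,v]}x$ and $d=d(v,r)$. If
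$\Lambda(\min_{[v-1,v]}x)-\Lambda(r\vee r')\le w\le1/2$, then $d(v,r')\le d+Cw(1+d)$ and
\[\log W(v,r')-\log W(v,r)\ =\ H(r')-H(r)+\Oh\bigl(w(d+w)\bigr).\]
\end{Lemma}
\begin{proof}
Let $y$ lie between $r$ and $r'$. For $s,s'$ within distance $1$ of $v$, both $M(s,v)$ and $M(v,s')$ are at most $r\wedge r'$, and $(r\wedge r')|\gamma(y)-\gamma(r)|\le w$. So when $r$ is replaced by $y$, each of $m(r)$, $\e^{-\gamma(r)M(s,v)}$ and $W(v,r)$ changes by a factor in $[\e^{-w},\e^w]$. This gives $d(v,y)\le d+Cw(1+d)$. Next,
\[\frac{\partial}{\partial y}\log W(v,y)=\frac{\gamma'(y)}{m(y)}\iint_{\Omega_v}\frac{m(y)R_y(s)}{\Phi(v,y)}\,M(v,s')f_y\bigl(M(s,s')\bigr)M(\dd s)M(\dd s').\]
The fraction under the integral is $1+\Oh(d+w)$. Without it, Lemma~\ref{L:freeze}(i) and (iii) show that the integral is within $ym(y)w$ of
\[\iint_{\triangle_y}bf_y(a+b)\,\dd a\,\dd b\ =\ m_2(y)/2\ \le\ ym(y).\]
The derivative is thus $H'(y)+\Oh\bigl((d+w)|\Lambda'(y)|\bigr)$, and we integrate from $r$ to $r'$.
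\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:main}]
\emph{The blocks.} Put $u_0=1$ and
\[N_i=\bigl\lceil K\bigl(1+\Lambda(x(u_i))\bigr)\bigr\rceil,\qquad u_{i+1}=u_i+N_i,\qquad J_i=[u_i-1,u_{i+1}],\]
and define $n$ by $u_n\le t+1<u_{n+1}$. For $i\le n$ let $r_i=\max_{J_i}x$, $\Lambda_i=\Lambda(r_i)$ and $d_i=d(u_i,r_i)$. Let $w_i$ be the oscillation of $\Lambda(x)$ on $J_i$, and $\eta_i=N_iw_i$.

The block $J_i$ meets at most $N_i+3$ of the reflected unit intervals defining the $\eps_k$. Let $\bar\eps_i$ be the largest of the corresponding $\eps_k$. The oscillation of $(1+\Lambda(x))^4$ on $J_i$ is at most $(N_i+3)\bar\eps_i$. For small $\eps$ it follows that $1+\Lambda(x)\asymp N_i$ on $J_i$, and then that $w_i\le C\bar\eps_i/N_i^2$. Each unit interval meets at most two blocks, so
\begin{equation}\label{eq:eta}
(1+\Lambda_i)\eta_i\le C\bar\eps_i\le C\eps,\qquad \sum_{i\le n}\eta_i^2\le C\sum_k\eps_k^2 .
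\end{equation}

\emph{The start.} Since $Z=1$ on $[0,1)$, Lemma~\ref{L:freeze} and \eqref{eq:q} show that $W(1,r_0)$ and $q(x(0))$ both lie between $q(r_0)-m(r_0)w_0$ and $\e^{w_0}q(r_0)$. As $1\le m/q\le1+g\le1+\Lambda$, both are $q(r_0)(1+\Oh(\eps))$ by \eqref{eq:eta}. Up to a factor $1+\Oh(\eps)$, the ratio in the definition of $d_0$ then lies between $\e^{-g(r_0)}$ and $1+g(r_0)$. Hence
\begin{equation}\label{eq:start}
\log W(1,r_0)=\log q(x(0))+\Oh(\eps),\qquad d_0\le2\Lambda_0+C\eps .
\end{equation}

\emph{The induction.} If Lemma~\ref{L:block} applies to $J_j$, we follow it by Lemma~\ref{L:change} with $v=u_{j+1}$ and $w=w_j+w_{j+1}$. For small $\eps$ this gives
$d_{j+1}\le d_j/2+C(\eta_j+\eta_{j+1})$. Suppose that this holds for all $j<i$. Consecutive blocks overlap, so $\Lambda_0\le\Lambda_i+C(i+1)\eps$, and we obtain
\begin{equation}\label{eq:di}
d_i\ \le\ C2^{-i}\bigl(\Lambda_i+(i+1)\eps\bigr)+C\sum_{j\le i}2^{j-i}\eta_j\ \le\ C(2^{-i}\Lambda_i+\eps),
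\end{equation}
with constants independent of $i$. By \eqref{eq:eta}, $(1+d_i)\eta_i\le C\eps$, so Lemma~\ref{L:block} applies to $J_i$ as well. Thus it applies to all blocks.

We now add the increments of $\log W$ given by the two lemmas. By \eqref{eq:eta}, \eqref{eq:di} and $2\eta_i\eta_j\le\eta_i^2+\eta_j^2$, their errors add up to at most
\[C\sum_{i<n}(\eta_i+\eta_{i+1})(d_i+\eta_i+\eta_{i+1})\ \le\ CE,\qquad\text{where } E=\eps+\sum_k\eps_k^2.\]
Since $0\in J_0$ and $t\in J_n$, we may replace $H(r_0),H(r_n)$ by $H(x(0)),H(x(t))$ at a cost $\Oh(\eps)$. With \eqref{eq:start} we get
\[\log W(u_n,r_n)=\log q(x(0))-\int_1^{u_n}\gamma(x)\,\dd M+H(x(t))-H(x(0))+\Oh(E).\]

\emph{The end.} Each block contributes $\Oh(1)$ to $\int_0^t(1+\Lambda(x(s)))^{-1}\dd s$. Also $\Lambda_n\le\Lambda(x(t))$, and $x(t)$ is the $x(0)$ of the original time direction. So $d_n\le C(\tau+\eps)$ by \eqref{eq:di}, if the constant $c$ in $\tau$ is small enough. Lemma~\ref{L:block}(i) at $v=t+1$ and Lemma~\ref{L:freeze} now yield
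\[\log Z(t+1)=\log W(u_n,r_n)-\log m(x(t))-\int_{u_n}^{t+1}\gamma(x)\,\dd M+\Oh(\tau+\eps).\]
Here $\int_t^{t+1}\gamma(x)\,\dd M=g(x(t))$, and $\int_0^1\gamma(x)\,\dd M=g(x(0))+\Oh(w_0)$ by Lemma~\ref{L:freeze}. Moreover,
\[2H(x(t))-2H(x(0))=\log\frac{m(x(t))}{m(x(0))}+g(x(t))-g(x(0))-\Theta .\]
Collecting terms and using \eqref{eq:asym}, we arrive at
\[\log Z(t+1)=\log q(x(0))+\frac12\log\frac{\e^{g(x(0))-g(x(t))}}{m(x(0))m(x(t))}-I(t)+\Oh(E+\tau).\]
Undoing the time reversal interchanges $x(0)$ and $x(t)$ and gives \eqref{eq:A}.
\end{proof}

\section{Exact asymptotics}\label{S:asy}
In this section $\eps_k$ denotes the oscillation over the whole of $[k\ell,(k+1)\ell]$. From now on constants may also depend on $\mu$.

\subsection{Fixed gap length}
\begin{Cor}\label{C:fixed}
If $x>0$ on $[0,\infty)$ and $\sum_{k\ge0}\eps_k^2<\infty$, then $\PP(D>t)/A(t)$ has a limit in $(0,\infty)$ as $t\to\infty$.
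\end{Cor}
\begin{proof}
Apply Theorem~\ref{Th:main} to the rate $\mu(s+\cdot)$ with $s\in[T,T+\ell]$. By \eqref{eq:A} the resulting approximation to $h_t(s)$ has the form $a(s)A(t)$, with $a$ positive, continuous and independent of $t$. The $\eps_k$ are bounded, so $\Lambda(x(u))=\Oh(u^{1/4})$ and the transient vanishes as $t\to\infty$. Hence, given $\delta>0$, there is $T$ such that $h_t(s)/(a(s)A(t))\in[\e^{-\delta},\e^\delta]$ for all these $s$ and all large $t$. Now $\PP(D>t)=\int h_t(s)\pi(\dd s)$, where $\pi\ne0$ is the law of the first failure after $T$, restricted to $\{D>T\}$. So the upper and lower limits of $\PP(D>t)/A(t)$ lie in $(0,\infty)$ and have ratio at most $\e^{2\delta}$.
\end{proof}

If $y^2f(y)$ is bounded, which is the case when $f$ is eventually monotone, then Lemma~\ref{L:root} gives
\begin{equation}\label{eq:lip}
\Bigl|y\frac{\dd}{\dd y}\bigl(1+\Lambda(y)\bigr)^4\Bigr|\ \le\ C\bigl(1+\log^+(1/y)\bigr)^7,\qquad y>0 .
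\end{equation}
Then $\eps_k=\Oh(k^{-1}\log^7k)$ for all the power and logarithmic rates studied in \cite[Section~5]{AIR}, and Corollary~\ref{C:fixed} sharpens the logarithmic asymptotics found there.

\subsection{Growing gap length}
Call $\mu$ a \emph{regular trend} if for large $t$ it is positive and locally absolutely continuous, with
\[t\mu'(t)/\mu(t)\ \text{ bounded},\qquad t\mu(t)\to\infty .\]
Examples are $at^{-b}$ with $b<1$, $\ t^{-1}\log t$, and $t^{-b}(2+\sin\log t)$ with $b<1$. For long gaps no unknown constant remains.

\begin{Th}\label{Th:uniform}
Let $y^2f(y)$ be bounded and let $\mu$ be a regular trend. As $\ell\to\infty$:\\[1mm]
{\rm (i)} $\PP(D_\ell>t)/A_\ell(t)\to1$ uniformly in $t\ge0$.\\[1mm]
{\rm (ii)} If $\mu$ is multiplied by a bounded periodic function $p\ge0$ with mean $1$, the same holds uniformly in $0\le t\le\ell^{3-\delta}$, for any $\delta>0$.
\end{Th}
\begin{proof}
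(i) Put $a_\ell=\inf_{u\ge\ell/2}u\mu(u)$, so that $a_\ell\to\infty$. Integrating over the right half of the window gives $x(s)\ge a_\ell/(2k+4)$ for $s\le(k+1)\ell$. Hence $\tau\le\Lambda(x(0))\to0$, and $\eps_k\to0$ for each $k$. For $s\ge\ell$ we have $|x'(s)|\le\int_s^{s+\ell}|\mu'(u)|\,\dd u\le Cx(s)/s$, so $\log x$ oscillates by at most $C/k$ on the $k$th interval, $k\ge1$. By \eqref{eq:lip}, $\eps_k\le Ck^{-1}\log^7(2k+4)$ for all large $\ell$. Dominated convergence gives $\sum_k\eps_k^2\to0$, and Theorem~\ref{Th:main} applies.

(ii) Integration by parts shows that the factor $p$ changes $x(s)$ by a factor $1+\Oh(1/\ell)$ for $s\ge\ell$, and that the lower bound on $x$ persists up to a constant. So $C/k$ is replaced by $C/k+C/\ell$. This adds $\Oh(\ell^{-\delta}\log^{14}\ell)$ to the bound on $\sum_{k\le t/\ell}\eps_k^2$.
\end{proof}

Part (i) covers the range of the Gumbel law in \cite{AIS} together with the entire lower tail of the longest gap at large levels $\ell$, however small the probability.

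\section{RESTART with an unbounded task size}\label{S:restart}
Write $P_\ell(t)=\PP(\ell+D_\ell>t)$, so that $\PP(X>t)=\EE P_L(t)$. Note that $P_\ell(t)$ is non-decreasing in $\ell$. We put $A_\ell(t)=1$ for $t<0$.

\begin{Th}\label{Th:restart}
Assume that $y^2f(y)$ is bounded, that $\liminf_{y\to\infty}yf(y)/\Fb(y)>0$ and that $\mu$ is a regular trend. Let $L$ have any distribution with unbounded support, and suppose that $X<\infty$ a.s.\ (which is automatic for bounded $\mu$). Then for every sufficiently large $\ell_0$,
\[\PP(X>t)\ \sim\ \int_{[\ell_0,\infty)}A_\ell(t-\ell)\,\PP(L\in\dd\ell),\qquad t\to\infty .\]
\end{Th}
\begin{proof}
By Theorem~\ref{Th:uniform}(i) we may take $\ell_0$ such that $P_\ell(t)/A_\ell(t-\ell)\in[1/2,2]$ for all $t$ and all $\ell\ge\ell_0$. The ratio tends to $1$ uniformly as $\ell\to\infty$, so it suffices to show that bounded values of $L$ contribute $\oh(\PP(X>t))$ to both sides. Since $\PP(X>t)\ge\PP(L\ge3\ell)P_{3\ell}(t)$, this follows if
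\begin{equation}\label{eq:negl}
P_\ell(t)=\oh\bigl(P_{3\ell}(t)\bigr)\qquad\text{for each fixed }\ell\ge\ell_0 .
\end{equation}

By Lemma~\ref{L:root}, $y|\gamma'|/\gamma\asymp1$ on bounded intervals, and in general
\[\frac{y|\gamma'(y)|}{\gamma(y)}\ \ge\ \frac{y\e^{g}f(y)}{(1+g)\Fb(y)}\ \ge\ \frac{yf(y)}{\Fb(y)}.\]
So there is $\rho<1$ with $\gamma(2y)\le\rho\gamma(y)$ for all $y$.

Fix $\ell\ge\ell_0$. Lemma~\ref{L:root} also gives $\log A_\ell(t)=-I_\ell(t)+\Oh(1+g(x(t)))$. Along times $t\to\infty$ with $g(x(t))>1$, the values $x(t)$ are bounded. As $\mu(t+u)/\mu(t)\to1$ locally uniformly in $u$, the integrand of $I_\ell$ is then asymptotic to $g(x(t))/\ell$ on $[t-j\ell,t]$, for every fixed $j$. Hence $g(x(t))\le1+\oh(I_\ell(t))$. Since $L$ is unbounded and $X<\infty$ a.s., we have $P_\ell(t)\to0$. It follows that $-\log P_\ell(t)\sim I_\ell(t-\ell)\to\infty$, and the same holds for $3\ell$. Finally, $M(s,s+3\ell)\ge2M(s,s+\ell)$ for large $s$, so that $I_{3\ell}(t-3\ell)\le(\rho+\oh(1))I_\ell(t-\ell)$. This proves \eqref{eq:negl}.
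\end{proof}

For the standard parametric families the tail takes three different forms.

\begin{Cor}\label{C:phase}
Let $\Fb(y)=\e^{-y^\alpha}$, $\PP(L>\ell)=\e^{-\lambda\ell^\beta}$ and $\mu(t)=a(t\vee1)^{-b}$, where $a,\alpha,\beta,\lambda>0$ and $b\ge0$. Put $b_*=1/(1+\beta)$. As $t\to\infty$:\\[1mm]
{\rm (i)} If $b<b_*$, then
$-\log\PP(X>t)\sim\lambda a^{-\beta}t^{b\beta}\bigl((1-b/b_*)\log t\bigr)^{\beta/\alpha}$.\\[1mm]
{\rm (ii)} If $b=b_*$, put $T=at^{1-b}/(1-b)$ and $\nu=\lambda(1-b)/a^{1+\beta}$, and let $\xi$ be the unique root of $\int_\xi^\infty|\gamma'(z)|z^{-\beta}\dd z=\nu$. Then
\[\PP(X>t)\ \sim\ \nu q(\xi)\Bigl(\frac{2\pi\beta\xi^{2\beta-1}\e^{g(\xi)}}{m_\infty f(\xi)}\Bigr)^{1/2}\sqrt T\,\e^{-\gamma(\xi)T}.\]
{\rm (iii)} If $b>b_*$, then
$-\log\PP(X>t)\sim(1+\beta)\lambda^{b_*}\bigl(\alpha(b-b_*)\beta^{-1}\,t\log t\bigr)^{1-b_*}$.
\end{Cor}
\begin{proof}
By Proposition~\ref{P:mono}, $-\log P_\ell(t)=I_\ell(t-\ell)+\Oh(\Lambda(\ell\mu(t)))$ for $\ell\le t$. By Lemma~\ref{L:root}, $\gamma(y)\sim\e^{-y^\alpha}/m_\infty$ at infinity and $g(y)\sim\alpha\log(1/y)$ at zero.

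(i) Let $\ell\mu(t)=(y\log t)^{1/\alpha}$ with $y>0$ fixed. Then $I_\ell(t-\ell)=t^{1-b-y+\oh(1)}$: use $x\ge\ell\mu(t)$ for the upper bound, and the range $s\ge(1-\delta)t$ with small $\delta$ for the lower one. Also $\ell^\beta=t^{b\beta+\oh(1)}$. So $-\ell^{-\beta}\log P_\ell(t)$ tends to $0$ if $y>1-b/b_*$ and to $\infty$ if $y<1-b/b_*$. The claim follows from
\[\PP(L\ge\ell)P_\ell(t)\ \le\ \PP(X>t)\ \le\ \PP(L\ge\ell)+P_\ell(t).\]

(ii) Let $y=\ell\mu(t)$ range over a compact subset of $(0,\infty)$. We parametrize the windows in $I_\ell(t-\ell)$ by their midpoints $s\in[\ell/2,t-\ell/2]$. For $s\ge\ell$, the mass of the window and the average of $\mu$ at its two ends are $\ell\mu(s)$ and $\mu(s)$ up to factors $1+\Oh(\ell^2/s^2)$. Since $\gamma$ and $\gamma'$ decay faster than any power, the substitution $s=tu$ shows that dropping these factors costs $\Oh(\ell/t)$. The range $s\le\ell$ contributes $\Oh(\ell^{1-b}\gamma(c\ell^{1-b}))\to0$, both to $I_\ell$ and to the integral below. Thus
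\[I_\ell(t-\ell)=\int_0^{t-\ell/2}\gamma(\ell as^{-b})as^{-b}\,\dd s+\oh(1)=T\Psi(y)-g(y)/2+\oh(1),\]
where
\[\Psi(y)=\beta y^\beta\int_y^\infty\gamma(z)z^{-\beta-1}\dd z=\gamma(y)-y^\beta\int_y^\infty|\gamma'(z)|z^{-\beta}\dd z.\]
Theorem~\ref{Th:uniform}(i) now gives, locally uniformly in $y$,
\[P_\ell(t)\ \sim\ q(y)\e^{g(y)}\bigl(m_\infty m(y)\bigr)^{-1/2}\e^{-T\Psi(y)}.\]
The variable $(L\mu(t))^\beta$ is exponential with rate $\nu T$. As a function of $v=y^\beta$, the exponent $\nu v+\Psi$ has derivative $\nu-\int_y^\infty|\gamma'(z)|z^{-\beta}\dd z$. So it has a unique minimum, at $y=\xi$, with value $\gamma(\xi)$ and second derivative $|\gamma'(\xi)|\xi^{1-2\beta}/\beta$. Large $y$ are negligible because of the tail of $L$, and small $y$ because $P_\ell$ is monotone and $\Psi(0+)=\infty$. Laplace's method and $m|\gamma'|=\e^gf$ give the result.

(iii) Let $\ell=y(t\log t)^{b_*}$ with $y>0$ fixed, so that $\Lambda(\ell\mu(t))=\Oh(\log^2t)$. For any $\delta\in(0,1)$, the integrand of $I_\ell(t-\ell)$ is asymptotic to $\alpha(b-b_*)\ell^{-1}\log t$ on $[\delta t,t-\ell]$. It is $\Oh(\ell^{-1}\log t)$ on all of $[\ell,t-\ell]$. The range $[0,\ell]$ contributes $\Oh(\log^2t)$, by Lemma~\ref{L:freeze}(ii) with $r\to\infty$. Hence
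\[-\log P_\ell(t)\sim\frac{\alpha(b-b_*)}y(t\log t)^{1-b_*},\qquad-\log\PP(L>\ell)=\lambda y^\beta(t\log t)^{1-b_*}.\]
By monotonicity in $\ell$ and a fine finite partition of the range of $y$, the required constant is $\min_y\{\lambda y^\beta+\alpha(b-b_*)/y\}$.
\end{proof}

\begin{Rem}\rm
The case $b=0$ agrees with \cite[Theorem~2.1]{A5}. For $b<b_*$, a long delay is caused mainly by a large task. For $b>b_*$ it also requires unusually many failures, and the power of $t$ in $-\log\PP(X>t)$ no longer grows with $b$. For every $b<1$, Theorem~\ref{Th:restart} refines (i) and (iii) to exact asymptotics. In the Poisson case with $\beta=1$ and $\lambda=2a^2\log2$, part (ii) has $\xi=1$ and reads $\PP(X>t)\sim\log2\,\sqrt{2\pi T}\,\e^{-T}$ with $T=2a\sqrt t$.

A varying processing speed is handled by the time change of \cite[Section~6]{AIR}. Ordinary renewal failures and speed $t^{\rho}$, $\rho\ge0$, correspond to the regular trend with $b=\rho/(1+\rho)$. The transition then occurs at $\rho=1/\beta$.\halmoss
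\end{Rem}

The next result covers periodic and almost periodic rates, such as the daily load cycles which motivate \cite{AIR}. No smoothness is needed.

\begin{Cor}\label{C:rush}
Let the failures be Poisson, with $M(s,s+\ell)/\ell\to a\in(0,\infty)$ as $\ell\to\infty$, uniformly in $s$. If $L$ is unbounded and $\log(-\log\PP(L>\ell))=\oh(\ell)$, then
\[\PP(X>t)\ \sim\ \EE\exp\Bigl\{-\int_0^{(t-L)^+}\e^{-M(s,s+L)}\mu(s)\,\dd s\Bigr\}.\]
\end{Cor}
\begin{proof}
Write the right-hand side as $\EE B_L(t)$, and let $\ell_t=2\log t/(3a)$. In the Poisson case $\gamma(y)=\e^{g(y)-y}$, and $\Lambda(y)=\Oh(y\e^{-y})$ at infinity. For $\ell_t\le\ell\le t$ we therefore have $\Lambda(x(s))\le t^{-2/3+\oh(1)}$ for all $s$. The error in Theorem~\ref{Th:main} is thus at most $t^{-1/3+\oh(1)}$. So is $\int_0^t[\gamma(x)-\e^{-x}]\,\dd M$, while $\Theta\to0$ in \eqref{eq:asym} and the prefactor in \eqref{eq:A} tends to $1$. Hence $P_\ell(t)\sim B_\ell(t)$ uniformly in $\ell\ge\ell_t$. Both are monotone in $\ell$ and equal $\exp\{-t^{1/3+\oh(1)}\}$ at $\ell_t$. On the other hand $B_{3\ell_t}(t)\to1$, so eventually $\PP(X>t)\ge\PP(L>3\ell_t)/2=\exp\{-t^{\oh(1)}\}$. The range $L<\ell_t$ is therefore negligible on both sides.
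\end{proof}

\section{Runs in discrete time}\label{S:discrete}
Consider independent Bernoulli trials with success probabilities $p_i=\e^{-a_i}$, $a_i>0$, and let $L_n$ be the longest success run among the first $n$. Since Theorem~\ref{Th:main} allows discontinuous and vanishing rates, this model is a special case of the Poisson one. Take $\mu=2a_i$ on the cell $(i-1/2,i]$ and $\mu=0$ between the cells, and call trial $i$ a success if its cell is empty. Let $\ell=k+1/2$. Every window of length $\ell$ contains $k$ consecutive cells, and a window starting at an integer meets no other cell. So $\PP(L_n<k)=\PP(D>n-k)$ for $n\ge k$.

Put $x_j=a_{j+1}+\cdots+a_{j+k}$ and $y_j=x_j+a_{j+k+1}$. On $[j,j+1]$ the function $x$ rises from $x_j$ to $y_j$ and then falls to $x_{j+1}$, and $\mu(s)+\mu(s+\ell)=|x'(s)|$. Hence Theorem~\ref{Th:main} applies to $\PP(L_n<k)$ with
\[A(n-k)=\sqrt{\kappa(x_0)\kappa(x_{n-k})}\,\exp\Bigl\{-\frac12\sum_{j=0}^{n-k-1}\Bigl(\int_{x_j}^{y_j}+\int_{x_{j+1}}^{y_j}\Bigr)\frac{g(y)}y\,\dd y\Bigr\},\]
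where $g$ and $\kappa$ are as in \eqref{eq:poisson}.

\begin{Cor}
If $a_i=\mu_0(i)$ for a regular trend $\mu_0$, then $\PP(L_n<k)\sim A(n-k)$ as $k\to\infty$, uniformly in $k\le n\le k^{3-\delta}$, for any $\delta>0$.
\end{Cor}
\begin{proof}
For $s\ge\ell$ we have $x(s)=(1+\Oh(1/k))\int_s^{s+\ell}\mu_0(u)\,\dd u$, and $\min_{[0,\ell]}x\to\infty$. The proof of Theorem~\ref{Th:uniform}(ii) therefore applies.
\end{proof}

\begin{Rem}\label{R:sharp}\rm
The embedding also shows that the quadratic term in Theorem~\ref{Th:main} is attained. Let $p_i=k/(k+1)=\e^{-a}$ for all $i$. The root in \cite[Corollary~7.1(v)]{AIR} is then $\e^a$, so $-\log\PP(L_n<k)\sim na$ as $n\to\infty$. On the other hand, $\gamma(1+u)=1-2u+8u^2/3+\Oh(u^3)$ and $(k+1/2)a=1+a^2/12+\Oh(a^4)$. Hence
\[-\frac1n\log A(n-k)\ \to\ \int_{ka}^{(k+1)a}\gamma(y)\,\dd y\ =\ a+\frac{a^3}{18}+\Oh(a^4).\]
For large $k$ and $n\to\infty$, the logarithmic error is thus of order $na^3$. There are about $na$ windows, each with oscillation of order $a$, so this is also the order of the sum of squares.\halmoss
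\end{Rem}

\begin{thebibliography}{99}
\bibitem{APQ} S. Asmussen. \emph{Applied Probability and Queues}, 2nd ed. Springer, 2003.
\bibitem{A5} S. Asmussen, P. Fiorini, L. Lipsky, T. Rolski and R. Sheahan. Asymptotic behavior of total times for jobs that must start over if a failure occurs. \emph{Math. Oper. Res.} 33 (2008), 932--944. Numbering as in arXiv:0706.0403.
\bibitem{AIR} S. Asmussen, J. Ivanovs and A. R\o nn-Nielsen. Time inhomogeneity in longest gap and longest run problems. \emph{Stochastic Process. Appl.} 127 (2017), 574--589. Numbering as in arXiv:1510.00579.
\bibitem{AIS} S. Asmussen, J. Ivanovs and J. Segers. On the longest gap between power-rate arrivals. \emph{Bernoulli} 25 (2019), 375--394.
\bibitem{DKW} D. Denisov, D. Korshunov and V. Wachtel. Harmonic functions and stationary distributions for asymptotically homogeneous transition kernels on $\mathbb Z^+$. arXiv:1312.2201.
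\bibitem{HV} J. K. Hale and S. M. Verduyn Lunel. \emph{Introduction to Functional Differential Equations}. Springer, 1993.
\bibitem{HW} P. Hartman and A. Wintner. Asymptotic integrations of linear differential equations. \emph{Amer. J. Math.} 77 (1955), 45--86.
\bibitem{HLR} A. E. Holroyd, T. M. Liggett and D. Romik. Integrals, partitions, and cellular automata. \emph{Trans. Amer. Math. Soc.} 356 (2004), 3349--3368.
\bibitem{JT} P. R. Jelenkovi\'c and J. Tan. Characterizing heavy-tailed distributions induced by retransmissions. \emph{Adv. Appl. Probab.} 45 (2013), 106--138.
\bibitem{KR} D. M. Kane and R. C. Rhoades. A proof of Andrews' conjecture on partitions with no short sequences. arXiv:1204.4738.
\bibitem{Kar} M. V. Kartashov. Inhomogeneous perturbations of a renewal equation and the Cram\'er--Lundberg theorem for a risk process with variable premium rates. \emph{Theory Probab. Math. Statist.} 78 (2009), 61--73.
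\bibitem{LEH} B. H. Lindqvist, G. Elvebakk and K. Heggland. The trend-renewal process for statistical analysis of repairable systems. \emph{Technometrics} 45 (2003), 31--44.
\end{thebibliography}

\end{document}
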